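# Virasoro constraints for Hodge integrals of arbitrary targets in the range $k\ge g$

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $X$ be a smooth projective variety. As in Wang's paper [W], we assume $H^{\rm odd}(X)=0$, except in Proposition D. Let $\mathcal D$ be the total descendant potential and $L_n$ ($n\ge-1$) the Virasoro operators. Put
$$\chi(z)=\sum_{k\ge1}\frac{B_{2k}}{(2k)!}s_kz^{2k-1},\qquad \mathsf H=\exp\widehat\chi .$$
By [FP1], $\mathcal D^{\mathbb E}=\mathsf H\mathcal D$ generates the Hodge integrals with insertion $\exp\sum s_k\mathrm{ch}_{2k-1}(\mathbb E)$. Following [W], set $L_n^{\mathbb E}=\mathsf HL_n\mathsf H^{-1}$ and
$$\frac{L_n^{\mathbb E}\mathcal D^{\mathbb E}}{\mathcal D^{\mathbb E}}=\sum_g\hbar^{2g-2}\Psi^{\mathbb E}_{g,n}(t,s),\qquad 
\Psi^{\mathbb E}_{g,n;k_1,\dots,k_m}=\partial_{s_{k_1}}\cdots\partial_{s_{k_m}}\Psi^{\mathbb E}_{g,n}\big|_{s=0}.$$
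Wang conjectures that all these series vanish. This is equivalent to the Virasoro conjecture.

### Previous results

The Virasoro conjecture is known in genus zero [LT] and for special targets. These include semisimple targets [Gi, T], curves [OP], Calabi–Yau threefolds [Ge], toric bundles over bases that satisfy it [CGT], and Enriques surfaces [GWY]. For complete intersections, see the genus-one theorem of [GZZ] and the all-genus proof announced in [O].

For an arbitrary target the conjecture is open even in genus one, where Liu [L] proved one directional derivative of it. The best results I know for Hodge integrals of arbitrary targets are those of [W]:

* $\Psi^{\mathbb E}_{0,n}=0$ for all $n$;
* $\Psi^{\mathbb E}_{1,1;k}=0$ for all $k\ge1$;
* $\Psi^{\mathbb E}_{g,1;k}=0$ for $g\ge2$ and $k\ge\max\{g+1,\frac{3g-1}2\}$.

In positive genus these concern only $L_1^{\mathbb E}$, with a single Hodge insertion.

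### New results

**Theorem A.** *For every $X$, every $g\ge1$, every $n\ge-1$ and every $m\ge1$,*
$$\Psi^{\mathbb E}_{g,n;k_1,\dots,k_m}=0$$
*in each of the following cases:*

*(a) $k_i\ge g$ for some $i$;*

*(b) $\sum_i(2k_i-1)\ge\max\{2g-1,\,3g-5\}$.*

Thus the threshold drops from about $3g/2$ to $g$, and the result covers all Virasoro operators and any number of Hodge insertions. In particular:

* In genus one, $\Psi^{\mathbb E}_{1,n}$ is independent of $s$ for every $n$.
* The case $k=g$ gives Virasoro constraints in every genus for the nonzero class $\mathrm{ch}_{2g-1}\propto\lambda_g\lambda_{g-1}$. In Wang's range for $g\ge2$, the inserted class is zero.
* For $k>g$, the coefficient of $\hbar^{2g-2}$ in $\mathcal D^{-1}[L_n,\widehat{z^{2k-1}}]\mathcal D$ vanishes. These are identities among ordinary descendant invariants.

The proof rests on a degree estimate for non-semisimple theories (Proposition 6.2) and on the following structure theorem for cohomological field theories (CohFTs).

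**Theorem B.** *Let $\Omega$ be a CohFT with unit whose Frobenius algebra is a product $\prod A_i$. There are CohFTs with unit $\Omega^i$ on $A_i$, and a symplectic $R$-matrix, such that $\Omega=R.\bigoplus_i\Omega^i$ in all genera.*

No semisimplicity is assumed. The semisimple case is contained in [T]. For the genus-zero spectral decomposition, see [KKPY].

The proof of Theorem A applies equally to homogeneous CohFTs with unit, and in that generality (a) is optimal.

**Proposition C.** *There is a homogeneous CohFT with unit such that $\Psi^{\mathbb E}_{g,1;g-1}\neq0$ for every $g\ge2$.*

With odd cohomology I obtain only a smaller range. It still contains the three results of [W] listed above.

**Proposition D.** *With no assumption on $H^{\rm odd}(X)$, we have $\Psi^{\mathbb E}_{g,n;k_1,\dots,k_m}=0$ whenever $\sum_i(2k_i-1)\ge3g-2$.*

## 2. Background

Degrees and dimensions are complex unless stated otherwise. A *scalar* is independent of $t$, $s$ and $\hbar$. An operator *preserves* $Z$ if it multiplies $Z$ by a scalar.

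### Quantization [Gi]

Let $(V,\eta)$ have dual bases $\phi_\alpha,\phi^\alpha$, and put $\omega(f,f')=\operatorname{Res}\eta(f(-z),f'(z))\,dz$. We use infinitesimally symplectic operators $P$ that are polynomials in $z\partial_z$ with coefficients in $z^{-1}\operatorname{End}(V)[[z]]$. Write
$$f=\sum q_j^\alpha\phi_\alpha z^j+\sum p_{j\alpha}\phi^\alpha(-z)^{-j-1},\qquad q(z)=t(z)-z\mathbf 1 .$$
Then $\widehat P$ is $\frac12\hbar^{-2}\omega(Pf,f)$ with $p_{j\alpha}$ replaced by $\hbar^2\partial/\partial q_j^\alpha$, derivatives on the right. Thus
$$\widehat P=\hbar^{-2}(\text{quadratic form in }t_0)+X_P+\tfrac{\hbar^2}2\sum c^{IJ}\partial_I\partial_J, \tag{1}$$
where $X_P$ is the derivative along $-[Pq]_+$. The difference $[\widehat P,\widehat P']-\widehat{[P,P']}$ is a scalar, and it vanishes if neither operator has a pole.

We have $L_n=-\widehat l_n+\text{scalar}$, where
$$l_n=z^{-1}(zl_0)^{n+1},\qquad l_0=z\partial_z+\tfrac12+\mu+\rho/z .$$
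Here $\mu$ is the Hodge grading operator and $\rho=c_1(X)\cup$.

### CohFTs

Our CohFTs have a unit and consist of maps $\Omega_{g,r}:V^{\otimes r}\to H^{\rm even}(\overline M_{g,r})$, $r\ge1$, in characteristic zero. The potential is
$$Z_\Omega=\exp\sum_{g,r}\frac{\hbar^{2g-2}}{r!}\int\Omega_{g,r}\bigl(t(\psi_1),\dots,t(\psi_r)\bigr),$$
with the terms $r=0$, $g\ge2$ defined by the dilaton equation. That equation says that $\sum q\,\partial_q+\hbar\partial_\hbar$ multiplies $Z_\Omega$ by $-\dim V/24$.

The unit-preserving group action of symplectic $R$-matrices [PPZ, §2] satisfies $Z_{R.\Omega}=\widehat RZ_\Omega$. By Mumford's formula, $\mathsf HZ_\Omega$ is the potential of $\Omega\cdot\exp\sum s_k\mathrm{ch}_{2k-1}$. The operators $\mathsf H$ and $\widehat R$ commute. For an operator $\mathsf P$, define
$$\Theta(\mathsf P,Z)=\hbar^2\,\frac{\mathsf H\mathsf PZ}{\mathsf HZ}.$$

Give $t_j^\alpha$, $s_k$, $\hbar^2$ the *dimension weights* $j-1$, $2k-1$, $-3$. Every monomial of $\log\mathsf HZ_\Omega$ has dimension weight at most $0$. Quantizing the $z^k$-term of $P$ gives an operator that lowers this weight by at least $k$. This makes the sums below finite coefficientwise.

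Write $\langle a_1,\dots,a_r\rangle=\int\Omega_{0,r}(a_1,\dots,a_r)$. For $r\ge4$ and a list $\mathbf u$ of $r-3$ inputs, the WDVV equation reads
$$\langle ab,c,d,\mathbf u\rangle+\langle a,b,cd,\mathbf u\rangle-\langle ac,b,d,\mathbf u\rangle-\langle a,c,bd,\mathbf u\rangle=\sum\pm\langle\cdots,\phi_\alpha\rangle\langle\phi^\alpha,\cdots\rangle. \tag{2}$$
The brackets on the right have $r_1$ and $r_2$ entries, with $4\le r_1,r_2<r$ and $r_1+r_2=r+3$.

### Ancestors

Let $\Lambda$ be the Novikov ring and $\mathcal O=\Lambda[[\tau]]$, where $\tau\in H^*(X)$. Let $Z$ be the potential of the Gromov–Witten CohFT $\Omega^\tau$ shifted by $\tau$. Write $C_a$ for quantum multiplication by $a$, and $E$ for the Euler field. The fundamental solution $S=1+O(z^{-1})$ satisfies ([Gi]; [CG, Appendix 2])
$$\mathcal D=e^{F_1(\tau)}\widehat S^{-1}Z,\qquad z\partial_aS=C_aS,\qquad Sl_0S^{-1}=z\partial_z+\tfrac12+\mu+C_E/z .$$
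The operator $\widehat S^{-1}$ substitutes $[Sq]_+$ for $q$ and multiplies by the exponential of a quadratic form.

Put $l_n^\tau=Sl_nS^{-1}$ and $\nabla_a=S\partial_aS^{-1}=\partial_a-C_a/z$. The connection $\nabla$ is flat and commutes with $l_n^\tau$. The formulas above and Hori's equation $L_0\mathcal D=0$ (see [Ge]) show that
$$\partial_a-\widehat{C_a/z}\quad\text{and}\quad\widehat{l_0^\tau}\quad\text{preserve }Z. \tag{3}$$
Since $\chi$ commutes with $S$, the operators $\mathsf H$ and $\widehat S$ commute up to a factor independent of $t$. That factor cancels in ratios, so
$$\sum_g\hbar^{2g}\Psi^{\mathbb E}_{g,n}(q)=-\Theta(\widehat{l_n^\tau},Z)([Sq]_+)+\text{scalar}\cdot\hbar^2. \tag{4}$$

Identities over $\Lambda$ can be tested after specializing the torsion of $H_2(X,\mathbb Z)$ by characters. We may therefore assume that $\mathcal O$ is a domain. Let $\mathbb K$ be an algebraic closure of its fraction field, and let $A=H^*(X)\otimes\mathbb K$ with the quantum product. The derivations $\partial/\partial\tau^\alpha$ extend to $\mathbb K$. Each $a\in A$ thus defines a derivation $\partial_a$, and (3) holds for it.

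## 3. Proof of Theorem B

Let $e_i$ be the unit of $A_i$, and say that elements of $A_i$ have *colour* $i$. A list of coloured inputs is *mixed* if at least two colours occur. Say that $\Omega$ is *split below $k$* if its components of degree less than $k$ vanish on mixed inputs. This always holds for $k=1$.

Assume that $\Omega$ is split below $k\ge1$. We find $\xi$ with $\xi^*=(-1)^{k+1}\xi$ such that $\exp(\xi z^k).\Omega$ is split below $k+1$. This suffices: the product of these matrices converges $z$-adically, and a CohFT vanishing on all mixed inputs is a direct sum.

**Step 1: genus zero with $r=k+3$ points.** For mixed inputs the right side of (2) vanishes, because its brackets involve only degrees less than $k$. Take $a,b\in A_i$ and $c\in A_j$ with $i\ne j$. Then (2) gives
$$\langle ab,c,d,\mathbf u\rangle=\begin{cases}\langle a,c,bd,\mathbf u\rangle&d\in A_i,\\-\langle a,b,cd,\mathbf u\rangle&d\in A_j,\\0&d\text{ of a third colour.}\end{cases}$$
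So brackets with three colours vanish. For $a\in A_i$ and $b\in A_j$, put $\beta(a,b)=\langle a,e_i,\dots,e_i,b\rangle$. The first two cases give
$$\langle a_1,\dots,a_p,b_1,\dots,b_q\rangle=(-1)^{q-1}\beta(a_1\cdots a_p,\,b_1\cdots b_q)$$
for $a_\bullet\in A_i$, $b_\bullet\in A_j$ and $p,q\ge1$. In particular $\beta(b,a)=(-1)^{k+1}\beta(a,b)$. Define a block off-diagonal $\xi$ by $\eta(a,\xi b)=\beta(a,b)$. It has the required symmetry.

The action of $\exp(\xi z^k)$ changes nothing below degree $k$. In degree $k$ it adds leg, edge and translation terms whose vertices carry the degree-zero part of $\Omega$. On the input $(a,e_i,\dots,e_i,b)$, each of these terms has a mixed vertex, except the leg term at $b$. That term contributes $-\eta(a,\xi b)\int_{\overline M_{0,k+3}}\psi^k=-\beta(a,b)$. After this action, all mixed brackets with $k+3$ entries therefore vanish.

Let $\Phi_{g,r}$ be the degree-$k$ part of the new CohFT. We show that it vanishes on mixed inputs. In each term of its restriction to a boundary divisor, some vertex is mixed. That vertex must carry the whole degree $k$.

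**Step 2: genus zero.** For $r\le k+3$ we are done. For $r>k+3$, induction on $r$ shows that a mixed $\Phi_{0,r}$ vanishes on every boundary divisor. Boundary strata span $H_{2k}(\overline M_{0,r})$ [Ke], so the class is zero.

**Step 3: genus $g\ge1$.** Use induction on $g$. Let $D_I$ be the divisor with a rational tail carrying the markings $I$. By induction, a mixed $\Phi_{g,r}(a_1,\dots,a_r)$ vanishes on every boundary divisor not of this form. On $D_I$ it is the pull-back from the genus-$g$ factor of
$$\Phi\Bigl(\prod_{j\in I}a_j,\ (a_j)_{j\notin I}\Bigr). \tag{5}$$

Order the inputs so that $a_1\in A_i$ and $a_2$ has another colour. Add $N$ markings and put
$$\Phi_N=\Phi_{g,r+N}(a_1,\dots,a_r,e_i,\dots,e_i).$$
For $b\in\{1,2\}$ and $j>r$, let $\Delta_{bj}=\sum_{I\ni b,j}D_I$. This class is pulled back from $\overline M_{g,\{b,j\}}$.

Push $\Phi_N\Delta_{bj}$ forward by forgetting $j$. By (5), the terms with $|I|\ge3$ give zero, since the fibres have positive dimension and the class is a pull-back. The term $I=\{b,j\}$ gives $\Phi_{N-1}$ with $a_b$ replaced by $e_ia_b$. This is $\Phi_{N-1}$ for $b=1$ and zero for $b=2$. Hence, if $\pi$ forgets all added markings,
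$$\pi_*(\Phi_N\zeta_N)=\Phi_{g,r}(a_1,\dots,a_r),\qquad \zeta_N=\prod_{j>r}(\Delta_{1j}-\Delta_{2j}). \tag{6}$$

We now use a cohomological form of the Voevodsky–Voisin nilpotence of degree-zero cycles on a curve. Let $U\subset\overline M_{g,r+N}$ be the preimage of $M_{g,2}$ under the map remembering markings $1,2$. On $U$, each factor of $\zeta_N$ is pulled back from a class of fibre degree zero on the universal curve over $M_{g,2}$. It therefore lies in the first step of the Leray filtration of $U\to M_{g,2}$. This filtration is multiplicative, and the base has real dimension $6g-2$. So $\zeta_N|_U=0$ for $N>6g-2$.

By Deligne [D, Cor. 8.2.8], a class vanishing on $U$ is a sum of Gysin images from the normalized boundary divisors outside $U$. The only $D_I$ among these have $1,2\in I$, and there (5) vanishes because $a_1a_2=0$. So $\Phi_N$ vanishes on all these divisors, and $\Phi_N\zeta_N=0$. Equation (6) completes the proof. ∎

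## 4. A filtration of a local Frobenius algebra

Let $(V,\mathfrak m)$ be a local commutative Frobenius algebra over $\mathbb K$ of dimension $N\ge2$. A *weighting* is a filtration $F^p=\operatorname{span}\{\phi_\alpha:w_\alpha\ge p\}$, $p\in\mathbb R$, given by a basis and numbers $w_\alpha\in[0,1]$, such that $F^pF^q\subset F^{p+q}$. Each $F^p$ is then an ideal.

**Lemma 4.1.** *There is a weighting such that:*

1. *$F^{>0}=\mathfrak m$;*
2. *$(F^p)^\perp=F^{>1-p}$ for all $p$;*
3. *if $N\ge3$, the algebra $\operatorname{gr}V$ is generated in weights $0<w\le\frac12$.*

*Proof.* We optimize, in the spirit of Kempf's optimal filtrations. For a given basis, multiplicativity means
$$w_\gamma\ge w_\alpha+w_\beta\quad\text{whenever }\phi_\gamma\text{ occurs in }\phi_\alpha\phi_\beta. \tag{7}$$
There are finitely many such systems of inequalities, so the possible weight vectors form a nonempty compact set. Choose a weighting that maximizes $\Sigma=\sum\sqrt{w_\alpha}$.

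(1) Elements of $F^{>0}$ are nilpotent. The $\mathfrak m$-adic filtration, rescaled into $[0,1]$, is also a weighting. Take a basis adapted to both filtrations, with $\mathfrak m$-adic weights $v_\alpha$. The weights $(1-\varepsilon)w+\varepsilon v$ satisfy (7). If $w_\alpha=0<v_\alpha$ for some $\alpha$, then $\Sigma$ gains a term of order $\sqrt\varepsilon$ and loses only $O(\varepsilon)$. This contradicts maximality.

(2) The inclusion $\supset$ follows from $F^{>1}=0$. If it is strict, some $y\ne0$ of exact weight $q$ is orthogonal to the ideal $F^{1-q}$. Then $yF^{1-q}=0$. We have $F^1\neq0$, since otherwise all weights could be scaled up. So $y$ is not a unit, and $y^N=0$. Put
$$\widetilde F^p=\sum_{j=0}^{N-1}y^jF^{p-j(q+\varepsilon)}.$$
This filtration is multiplicative, contains $F$, and gives $y$ a larger weight. For small $\varepsilon$, $p>1$ and $j\ge1$, the $j$-th summand lies in $yF^{1-q-N\varepsilon}=yF^{1-q}=0$. So $\widetilde F$ is a weighting with larger $\Sigma$, a contradiction.

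(3) By (2), $\operatorname{gr}V$ is a Frobenius algebra in which weights $p$ and $1-p$ are dual. Put $\mathfrak n=\operatorname{gr}^{>0}V$. We must show that $\operatorname{gr}^p\subset\mathfrak n^2$ for $p>\frac12$. For $p=1$ this holds because $\operatorname{gr}^1$ is a line and some weight lies in $(0,1)$.

Suppose it fails for some $\frac12<p<1$. Then there is a nonzero $y'\in\operatorname{gr}^{1-p}$ orthogonal to $\mathfrak n^2$. Choose a homogeneous basis of $\operatorname{gr}V$ that contains $1$ and $y'$ and consists of dual bases in weights $p$ and $1-p$. Let $y$ be the vector dual to $y'$. Then $y$ occurs in no product of two elements of $\mathfrak n$. Also $y'\mathfrak n\subset\mathfrak n^\perp=\operatorname{gr}^1$, so $y'$ annihilates every basis vector of $\mathfrak n$ except $y$.

Lift this basis to $V$, keeping $1$. Lower the weight of $y$ by $\varepsilon$ and raise that of $y'$ by $\varepsilon$. By the preceding paragraph, the instances of (7) that were equalities remain valid. The strict ones remain valid for small $\varepsilon$. Strict concavity of the square root shows that $\Sigma$ increases, a contradiction. ∎

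By (2), we can choose an adapted basis with
$$0=w_1<w_2\le\dots\le w_N=1,\qquad \eta(\phi_\alpha,\phi_\beta)=\delta_{\alpha+\beta,N+1},\qquad w_\alpha+w_{N+1-\alpha}=1.$$
The *generators* are the $\phi_\alpha$ with $0<w_\alpha\le\frac12$ if $N\ge3$, and $\phi_2$ if $N=2$. They generate $\operatorname{gr}V$.

An endomorphism has *order $\ge b$* if it maps every $F^p$ into $F^{p+b}$. Every endomorphism has order $\ge-1$. A skew-adjoint $\Gamma$ has order $>-1$, because $\eta(\Gamma\phi_N,\phi_N)=0$.

## 5. Splitting the differential equations

Decompose $A=\prod A_i$ into local algebras. Theorem B gives
$$Z=\widehat RZ',\qquad Z'=\prod Z_i,\qquad Z_i=Z_{\Omega^i}.$$
Teleman's theorem [T] says that a semisimple CohFT with unit is obtained from its degree-zero part by an $R$-matrix. It applies here because $\mathbb K$ is abstractly isomorphic to $\mathbb C$. So we may assume that $\Omega^i$ is concentrated in degree zero whenever $\dim A_i=1$.

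Choose a vector of norm one in each one-dimensional factor, and a basis as in §4 in every other factor. Let $d_a$ apply $\partial_a$ to coefficients in the resulting basis of $A$. On potentials, the coordinates $q_j^\alpha$ are held fixed. The Gram matrix is constant, so $d_a$ commutes with $\mathsf H$. For the same reason $\partial_a=d_a+G_a$ on $A$ with $G_a$ skew-adjoint. On potentials, the chain rule gives $\partial_a=d_a+\widehat G_a$. Write
$$R^{-1}\nabla_aR=d_a+B_a,\qquad B_a=-C_a/z+\Gamma_a+O(z),$$
$$l'_n=R^{-1}l_n^\tau R,\qquad l_0'=z\partial_z+\tfrac12+M,\qquad M=C_E/z+O(1).$$
The series $B_a$ and $M$ are infinitesimally symplectic. In particular, $\Gamma_a$ is skew-adjoint.

**Lemma 5.1.** *The series $B_a$ and $M$ are block diagonal. The $i$-th blocks of $d_a+\widehat B_a$ and $\widehat{l_0'}$ preserve $Z_i$.*

*Proof.* By (3), the full operators preserve $Z'$. Let $B=\sum B_{(k)}z^k$ be $B_a$ or $M$. Both $d_a$ and $z\partial_z+\frac12$ respect the factors. Hence the genus-zero part of $\widehat BZ'/Z'$ is a sum of functions, each depending on the variables of one factor.

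This genus-zero part equals $\frac12\omega(Bf,f)$, where $f$ has coordinates $p=\partial F'_0/\partial q$ and $F_0'$ is the genus-zero part of $\log Z'$. Differentiate in the $t_0$-directions $b\in A_i$ and $c\in A_j$, with $i\ne j$, and set $t(z)=\varepsilon e_i$. By the unit axiom, the two derivatives of $f$ are $e^{-\varepsilon/z}b$ and $c$. Therefore
$$0=\omega(Be^{-\varepsilon/z}b,c)=\sum_{k\ge-1}(-1)^k\frac{\varepsilon^{k+1}}{(k+1)!}\,\eta(B_{(k)}b,c).$$
So $B$ is block diagonal.

By separation of variables, each block multiplies $Z_i$ by a series independent of $t$. The blocks commute with $\sum q\,\partial_q+\hbar\partial_\hbar$, so the dilaton equation shows that this series is also independent of $\hbar$. ∎

Let $l_n^{(i)}$ be the $i$-th block of $l_n'$. The next lemma follows Givental's argument for the semisimple case.

**Lemma 5.2.** *If $\dim A_i=1$, then $\widehat{l_n^{(i)}}$ preserves $Z_i$ for all $n$.*

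*Proof.* Up to rescaling $\hbar$, $Z_i$ is the Witten–Kontsevich function. By [K], all the operators $\widehat{l_n^{\rm pt}}$ of the point preserve it. Write
$$l_0^{(i)}=l_0^{\rm pt}+u/z+\sum_{k\ge1}m_kz^{2k-1}.$$
By Lemma 5.1, $\sum m_k\widehat{z^{2k-1}}$ preserves $Z_i$. Apply it, divide by $Z_i$, and take the coefficient of $\hbar^{2g-2}t_{g-1}$. This gives
$$m_g\int_{\overline M_{g,1}}\psi^{g-1}\mathrm{ch}_{2g-1}=0.$$
The integral is nonzero [GP], so $m_g=0$ for all $g\ge1$. Hence $l_n^{(i)}=z^{-1}(zl_0^{\rm pt}+u)^{n+1}$ is a linear combination of the $l_j^{\rm pt}$. ∎

## 6. The degree estimate

Fix a factor $V=A_i$ of dimension $N\ge2$. In this section all operators denote their $V$-blocks, and $\Omega=\Omega^i$. Write $w(x)$ for the weight of a basis vector $x$.

**Lemma 6.1.** *For each generator $x$, the endomorphism $\Gamma_x$ has order $\ge w(x)-1$.*

*Proof.* If $N=2$, skew-adjoint maps are diagonal in our basis, so they have order $\ge0$. Let $N\ge3$, with generators $x_1,\dots,x_\ell$. The coefficient of $z^{-1}$ in the flatness equation of $d+B$ is
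$$[\Gamma_x,C_y]+[C_x,\Gamma_y]=d_yC_x-d_xC_y+C_{[x,y]}. \tag{8}$$
The right side has order $\ge0$.

Suppose that $\delta=\max_j\bigl(w(x_j)-\operatorname{ord}\Gamma_{x_j}\bigr)>1$. Let $\gamma_j$ be the endomorphism of $\operatorname{gr}V$ of weight $w(x_j)-\delta$ induced by $\Gamma_{x_j}$. The $\gamma_j$ are skew-adjoint and not all zero. Let $c_j$ be multiplication by $x_j$ on $\operatorname{gr}V$. Since $w(x_j)+w(x_l)-\delta<0$, equation (8) shows that the operators $c_j+\varepsilon\gamma_j$ commute modulo $\varepsilon^2$.

For a polynomial $P$, write $P(c+\varepsilon\gamma)=P(c)+\varepsilon\gamma(P)$. Taking adjoints changes the sign of $\varepsilon$, so $\gamma(P)$ is skew-adjoint. If $P(c)=0$, then $\gamma(P)$ commutes with all $c_j$. It is then a multiplication operator, hence self-adjoint, hence zero.

Let $P$ be homogeneous of weight $p$. If $p>1$, then $P(c)=0$, so $\gamma(P)=0$. If $p\le1$, then $\gamma(P)1$ has negative weight $p-\delta$. Thus $\gamma(P)1=0$ for all $P$. Applying this to $x_jP$ gives $\gamma_jP(c)1=0$. The vectors $P(c)1$ span $\operatorname{gr}V$, so every $\gamma_j$ vanishes. This is a contradiction. ∎

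Now introduce the weights
$$\operatorname{wt}t_j^\alpha=j+w_\alpha-1,\qquad \operatorname{wt}s_k=2k-1,\qquad\operatorname{wt}\hbar=-1.$$
A series has weight $\le c$ if all its monomials do. If an endomorphism $T$ has order $\ge b$, say that $z^kT(z\partial_z)^p$ has order $\ge k+b$. Then:
$$\text{if }P\text{ has order}\ge b,\text{ then }\widehat P\text{ lowers weights by at least }b. \tag{9}$$

To see this, note that $\hbar^2\partial/\partial q_j^\alpha$ has weight $-1-j-w_\alpha$. So for every $j\in\mathbb Z$, the coordinate of $\phi_\alpha z^j$ in $f$ has weight at most $j+w_\alpha-1$. The dilaton shift respects this bound because $w_\alpha\ge0$. For coordinates paired by $\omega$ the bounds add up to $-2$, which proves (9).

The operator $d_a$ does not raise weights. In the variables $t$, it is a derivative of coefficients plus a scalar combination of the $\partial/\partial t_1^\alpha$.

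**Proposition 6.2.** *Let $\gamma$ be a tautological class on $\overline M_{g,r}$ of dimension $e$. If $\int\gamma\,\Omega_{g,r}(\phi_{\alpha_1},\dots,\phi_{\alpha_r})\ne0$, then*
$$e\ge g-1+\sum_jw_{\alpha_j}. \tag{10}$$
*Consequently $\log\mathsf HZ_i$ has weight $\le0$.*

*Proof.* The last assertion is (10) applied to monomials in $\psi$-classes and Hodge classes.

*Reduction to genus zero.* By [FP2, Prop. 2], for $r\ge1$ every monomial in $\psi$ and $\kappa$ of degree at least $\max(g,1)$ on $\overline M_{g,r}$ is a push-forward of tautological classes from the boundary. So tautological classes are spanned by *reduced* strata. These have no decoration at genus-zero vertices, and a decoration of degree at most $g_v-1$ at every other vertex $v$.

Consider the statement
$$\langle\phi_{\alpha_1},\dots,\phi_{\alpha_r}\rangle\neq0\ \Longrightarrow\ \sum_j w_{\alpha_j}\le r-2. \tag{$*_r$}$$
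Suppose it holds for the valence $r_v$ of each genus-zero vertex of a reduced stratum. We claim that (10) then holds for this stratum.

Expand the integral by the gluing axioms. In a nonzero term, the dimension $e_v$ of the class at each vertex is at least $g_v-1$ plus the sum of the weights at $v$. For $g_v=0$ this is $(*_{r_v})$. For $g_v\ge1$ it follows from $e_v\ge2g_v-2+r_v\ge g_v-1+r_v$. The two weights on each edge add up to $1$, so summing over the vertices gives (10).

It remains to prove $(*_r)$. We use induction on $r$. The case $r=3$ is multiplicativity of $F$. Let $r\ge4$.

*Case 1: one input is a generator $x$.* Let $F_0$ be the genus-zero potential of $\Omega$. Let $F_0^\circ$ be its part of degree at most $r$ in $t$, with the term $\langle t_0,\dots,t_0\rangle/r!$ removed. Its coefficients involve only reduced strata with all valences less than $r$. Hence $\hbar^{-2}F_0^\circ$ has weight $\le0$.

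Lemma 5.1 gives
$$d_xF_0+\tfrac12\omega(B_xf,f)\big|_{p=\partial F_0/\partial q}=0.$$
Take the part of degree $r-1$ in $t$. Since $\partial F_0$ vanishes to second order, the removed term enters only through the dilaton shift. It contributes $-\langle x,t_0,\dots,t_0\rangle/(r-1)!$. Everything else is computed from $F_0^\circ$.

By Lemma 6.1, $B_x$ has order $\ge w(x)-1$. By the count proving (9), the $r$-point term $\hbar^{-2}\langle x,t_0,\dots,t_0\rangle$ therefore has weight at most $1-w(x)$. This says
$$2+\sum_{j=2}^r(w_{\alpha_j}-1)\le1-w(x),$$
which is the inequality in $(*_r)$.

*Case 2: arbitrary inputs.* We use WDVV reconstruction, as in Kontsevich–Manin [KM]. Let $T$ be the largest total weight of a nonzero $r$-point bracket, and suppose that $T>r-2$. The bracket induces a nonzero form of weight $T$ on $\operatorname{gr}V$. By Case 1, this form vanishes when an input is a generator.

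By induction, the right side of (2) is nonzero only in total weight at most $(r_1-2)+(r_2-2)-1=r-2$. So the induced form satisfies (2) with right side zero. Taking $a=x$ to be a generator gives
$$\langle xb,c,d,\mathbf u\rangle=\langle b,xc,d,\mathbf u\rangle .$$
Iterating gives $\langle b,c,d,\mathbf u\rangle=\langle1,bc,d,\mathbf u\rangle$, which vanishes by the unit axiom. This contradicts the choice of $T$. ∎

**Corollary 6.3.** *At $t_0=0$, the coefficient of $\hbar^{2g}$ in $\Theta(\widehat{l_n^{(i)}},Z_i)$ has weight at most $2g-2$ as a polynomial in $s$.*

*Proof.* Let $v$ be the $V$-component of the quantum power $E^{n+1}$, and put $Y=l_n^{(i)}+B_v$. The poles cancel, and
$$Y=(n+1)C_E^{\,n}\bigl(z\partial_z+\tfrac12\bigr)+\Gamma+O(z)$$
for some endomorphism $\Gamma$. The first term is absent if $n=-1$. Since $Y$ is infinitesimally symplectic, $\Gamma$ is skew-adjoint. By §4, $Y$ therefore has order $>-1$.

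By Lemma 5.1, replacing $\widehat{l_n^{(i)}}$ by $d_v+\widehat Y$ changes $\Theta$ by a scalar times $\hbar^2$. Such a term satisfies the claim.

We have $\mathsf H(d_v+\widehat Y)=(d_v+\widehat{Y^s})\mathsf H$, where $Y^s$ is obtained from $Y$ by replacing $z\partial_z$ with $z\partial_z-z\chi'(z)$. Each $s_k$ comes with $z^{2k-1}$. So by (9), $\widehat{Y^s}$ raises weights by less than $1$. Proposition 6.2 now shows that $\hbar^{-2}\Theta(d_v+\widehat Y,Z_i)$ has weight $<1$.

At $t_0=0$, all remaining $t$-variables have nonnegative weight. A genus-$g$ monomial of $s$-weight $K$ therefore satisfies $K-(2g-2)<1$. ∎

## 7. Proof of Theorem A

We prove a more precise statement. Define subspaces of $\mathbb Q[s]$:

* $\mathcal P_h$ consists of the polynomials $\int_{\overline M_{h,r}}\gamma\exp\sum s_k\mathrm{ch}_{2k-1}$ with $\gamma\in H^*(\overline M_{h,r})$. It does not depend on $r$ in the stable range.
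* $\mathcal N_h$ consists of the polynomials of weight at most $2h-2$.
* $\mathcal Q_g=\sum_{h=1}^g\mathcal N_h\mathcal P_{g-h}$.

We have $1\in\mathcal P_h$. Gluing curves gives $\mathcal P_h\mathcal P_{h'}\subset\mathcal P_{h+h'}$. Hence
$$\mathcal P_h\mathcal Q_g\subset\mathcal Q_{g+h}. \tag{11}$$
Call a series $\Theta=\sum\hbar^{2g}\Theta_g(t,s)$ *admissible* if every $t$-coefficient of $\Theta_g$ lies in $\mathcal Q_g\otimes\mathbb K$. Scalar multiples of $\hbar^2$ are admissible.

**Theorem 7.1.** *The series $\sum_g\hbar^{2g}\Psi^{\mathbb E}_{g,n}$ is admissible.*

This implies Theorem A. Since $\mathrm{ch}_{2k-1}=0$ in genus $h<k$, the space $\mathcal P_h$ involves only $s_1,\dots,s_h$. The space $\mathcal N_h$ involves only $s_1,\dots,s_{h-1}$. So $\mathcal Q_g\subset\mathbb Q[s_1,\dots,s_{g-1}]$, which is (a). Elements of $\mathcal P_h$ have weight at most $0$, $1$, $3h-3$ for $h=0$, $h=1$, $h\ge2$ respectively. So elements of $\mathcal Q_g$ have weight at most $\max\{2g-2,3g-6\}$, which is (b).

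*Proof of Theorem 7.1.* Let $W=\exp(\hbar^{-2}G)$ be $\mathsf H$ applied to the potential of a CohFT. In the notation of (1),
$$\mathcal L_P\Theta:=\frac{\widehat P(\Theta W)-\Theta\,\widehat PW}{W}=X_P\Theta+\tfrac{\hbar^2}2\sum c^{IJ}\partial_I\partial_J\Theta+\sum c^{IJ}\partial_IG\,\partial_J\Theta. \tag{12}$$
The genus-$h$ coefficients of $G$ lie in $\mathcal P_h\otimes\mathbb K$. By (11), each term of $\mathcal L_P$ preserves admissibility.

**Step 1: each $\Theta=\Theta(\widehat{l_n^{(i)}},Z_i)$ is admissible.** If $\dim A_i=1$, this follows from Lemma 5.2. Otherwise, Corollary 6.3 shows that $\Theta|_{t_0=0}$ is admissible.

For $a\in A_i$, the $i$-th block of $d_a+\widehat B_a$ preserves $Z_i$. Its commutator with $\widehat{l_n^{(i)}}$ is a scalar, because $[\nabla_a,l_n^\tau]=0$. Conjugation by $\mathsf H$ changes it by a scalar multiple of $s_1$, which cancels in (12). With $W=\mathsf HZ_i$ we obtain
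$$d_a\Theta+\mathcal L_{B_a}\Theta=\text{scalar}\cdot\hbar^2. \tag{13}$$

Index the terms of $\Theta$ by $(g,r,\nu)$: the genus, the degree in $t$, and the degree in $t_0$. For $\nu\ge1$, take the $(g,r-1,\nu-1)$-part of (13). Through the dilaton shift, it contains the derivative of the $(g,r,\nu)$-part of $\Theta$ in the $t_0$-direction $-a$.

Every other term involves a lexicographically smaller part of $\Theta$:

* The remaining first derivatives with constant coefficients are in variables $t_j$ with $j\ge1$. They involve the $(g,r,\nu-1)$-part.
* All other terms involve smaller genus, or the same genus and smaller degree. Here we use that the genus-zero part of $\partial G$ vanishes to second order.

Since $a\in A_i$ is arbitrary, induction proves that $\Theta$ is admissible.

**Step 2: transport by $R$.** By Step 1, $\Theta'=\Theta(\widehat{l_n'},Z')=\sum_i\Theta(\widehat{l_n^{(i)}},Z_i)$ is admissible. Put
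$$R_\varepsilon=\exp(\varepsilon\log R),\qquad W_\varepsilon=\widehat R_\varepsilon\mathsf HZ'=\mathsf H\widehat R_\varepsilon Z',\qquad\Theta_\varepsilon=\frac{\widehat R_\varepsilon(\Theta'\,\mathsf HZ')}{W_\varepsilon}.$$
The coefficients of $\Theta_\varepsilon$ are polynomials in $\varepsilon$, by the dimension weights of §2. Moreover $\partial_\varepsilon\Theta_\varepsilon=\mathcal L_{\log R}\Theta_\varepsilon$, where (12) is formed with $W_\varepsilon$. Induction on the power of $\varepsilon$ shows that $\Theta_\varepsilon$ is admissible.

At $\varepsilon=1$ this series equals $\Theta(\widehat{l_n^\tau},Z)$, up to a scalar times $\hbar^2$. So the genus-$g$ coefficients of $\Theta(\widehat{l_n^\tau},Z)$, which are defined over $\mathcal O$, lie in $\mathcal Q_g\otimes\mathcal O$. The substitution in (4) involves neither $s$ nor $\hbar$, and the theorem follows. ∎

## 8. Sharpness and odd cohomology

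We used only the facts in §2. They also hold for a homogeneous CohFT with unit over $\mathbb C$, with $\mathcal D=Z_\Omega$ and $\Omega^\tau$ its formal shift.

**Proof of Proposition C.** Let $V=\mathbb C[x,y]/(x^2,y^2)$, with trace $\operatorname{tr}$ given by the coefficient of $xy$. Then $\sum\phi_\alpha\phi^\alpha=4xy$. Put
$$\Omega_{g,r}(a_1,\dots,a_r)=\sum_{j=0}^g\lambda_j\operatorname{tr}\bigl(a_1\cdots a_r(4xy)^{g-j}\bigr).$$
The Hodge bundle splits as a direct sum on separating divisors and acquires a trivial quotient on the nonseparating divisor. So $\Omega$ is a CohFT with unit.

For any $\theta\in\mathbb C$, let $\mu=\operatorname{diag}(-\frac12,\theta,-\theta,\frac12)$ in the basis $1,x,y,xy$. On basis inputs, $\Omega_{g,r}$ has degree $g-1+\sum(\mu_j+\frac12)$. Thus $\Omega$ is homogeneous for every $\theta$, with $\rho=0$.

The operator $l_1$ is quadratic in $\theta$. Its $\theta^2$-coefficient is $z\Pi$, where $\Pi$ is the projection onto the span of $x,y$. The quantization
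$$\widehat{z\Pi}=-\sum_j\Bigl(t_j^x\frac\partial{\partial t^x_{j+1}}+t_j^y\frac\partial{\partial t^y_{j+1}}\Bigr)+\hbar^2\frac{\partial^2}{\partial t_0^x\partial t_0^y}$$
commutes with $\mathsf H$.

We compute the coefficient of $\theta^2t_1^xt_0^y$ in $\Psi^{\mathbb E}_{g,1;g-1}$. A nonzero correlator containing $x$ or $y$ contains exactly one of each. Also, pure Hodge classes integrate to zero on $\overline M_{h,2}$. So the second-order term contributes nothing, and the coefficient is
$$\int_{\overline M_{g,2}}(\psi_1^2+\psi_1\psi_2)\lambda_g\mathrm{ch}_{2g-3}=2g(2g-2)\int_{\overline M_g}\lambda_g\mathrm{ch}_{2g-3}.$$
By Mumford's relations, $(2g-3)!\,\lambda_g\mathrm{ch}_{2g-3}=\pm\lambda_g\lambda_{g-1}\lambda_{g-2}$. This class has nonzero integral [FP1].

For each $g\ge2$, the coefficient of $t_1^xt_0^y$ is therefore a nonzero polynomial in $\theta$ with rational coefficients. Any transcendental $\theta$ gives the required example. ∎

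**Proof of Proposition D.** Equations (3) and (4) hold with the usual Koszul signs, with $\tau$ ranging over all of $H^*(X)$. We work over $\mathcal O$ and do not pass to a field.

Put $v=E^{n+1}$. The operator $Y=l_n^\tau-C_v/z$ has no pole. By (3),
$$\Theta(\widehat{l_n^\tau},Z)=\Theta(\partial_v+\widehat Y,Z)+\text{scalar}\cdot\hbar^2.$$
The operator $\mathsf H(\partial_v+\widehat Y)\mathsf H^{-1}$ does not raise the dimension weight of §2. So at $t_0=0$, the genus-$g$ part of $\Theta(\widehat{l_n^\tau},Z)$ has $s$-weight at most $3g-3$.

Write $S=\sum S_jz^{-j}$. In (4), the ancestor variable $t_0$ is replaced by
$$t_0-\tau+\sum_{j\ge1}S_j(\tau)t_j.$$
By iteration, this vanishes for a unique formal series $\tau=\tau(t)$ without constant term. The left side of (4) does not depend on $\tau$. Substituting $\tau(t)$ shows that $\Psi^{\mathbb E}_{g,n}$ has $s$-weight at most $3g-3$. ∎

## References

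* [CG] T. Coates, A. Givental, *Quantum Riemann–Roch, Lefschetz and Serre*, Ann. of Math. 165 (2007).
* [CGT] T. Coates, A. Givental, H.-H. Tseng, *Virasoro constraints for toric bundles*, Forum Math. Pi 12 (2024).
* [D] P. Deligne, *Théorie de Hodge III*, Publ. Math. IHÉS 44 (1974).
* [FP1] C. Faber, R. Pandharipande, *Hodge integrals and Gromov–Witten theory*, Invent. Math. 139 (2000).
* [FP2] C. Faber, R. Pandharipande, *Relative maps and tautological classes*, J. Eur. Math. Soc. 7 (2005).
* [Ge] E. Getzler, *The Virasoro conjecture for Gromov–Witten invariants*, arXiv:math/9812026.
* [GP] E. Getzler, R. Pandharipande, *Virasoro constraints and the Chern classes of the Hodge bundle*, Nuclear Phys. B 530 (1998).
* [Gi] A. Givental, *Gromov–Witten invariants and quantization of quadratic Hamiltonians*, Mosc. Math. J. 1 (2001).
* [GWY] S. Guo, L. Wu, L. You, *Virasoro operators for relative Gromov–Witten theory*, arXiv:2611.30566.
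* [GZZ] S. Guo, Q. Zhang, Y. Zhou, *Wall-crossing formula and genus-one Virasoro conjecture for Fano complete intersections*, arXiv:2608.29870.
* [KKPY] L. Katzarkov, M. Kontsevich, T. Pantev, T. Y. Yu, *Birational invariants from Hodge structures and quantum multiplication*, arXiv:2508.05105.
* [Ke] S. Keel, *Intersection theory of moduli space of stable $n$-pointed curves of genus zero*, Trans. Amer. Math. Soc. 330 (1992).
* [K] M. Kontsevich, *Intersection theory on the moduli space of curves and the matrix Airy function*, Comm. Math. Phys. 147 (1992).
* [KM] M. Kontsevich, Yu. Manin, *Gromov–Witten classes, quantum cohomology, and enumerative geometry*, Comm. Math. Phys. 164 (1994).
* [L] X. Liu, *Genus-1 Virasoro conjecture along quantum volume direction*, arXiv:1106.3735.
* [LT] X. Liu, G. Tian, *Virasoro constraints for quantum cohomology*, J. Differential Geom. 50 (1998).
* [OP] A. Okounkov, R. Pandharipande, *Virasoro constraints for target curves*, Invent. Math. 163 (2006).
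* [O] OpenAI, *Virasoro constraints for projective complete intersections* (2026), as cited in [GWY].
* [PPZ] R. Pandharipande, A. Pixton, D. Zvonkine, *Relations on $\overline M_{g,n}$ via 3-spin structures*, J. Amer. Math. Soc. 28 (2015).
* [T] C. Teleman, *The structure of 2D semi-simple field theories*, Invent. Math. 188 (2012).
* [W] X. Wang, *Virasoro constraints for Hodge integrals*, arXiv:2506.10033.
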